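\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\BB}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cSM}{\mathcal{SM}}
\newcommand{\sE}{{\sf E}}
\newcommand{\sM}{{\sf M}}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\noindent\ignorespaces}
\newcommand{\step}[1]{\par\medskip\noindent{\bf (#1)}\ \ignorespaces}

\begin{document}

\title[Stability for the Verigin Problem]
{A Short Proof of the Stability Theorem\\ for the Verigin Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R37, 35B35, 35Q35, 35K59}
\keywords{Verigin problem, phase transition, available energy, stability, instability, compactness--uniqueness, convergence to equilibria}

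\begin{abstract}
The stability theorem of Pr\"uss and Simonett for the Verigin problem is proved without spectral analysis of the linearized flow and without the generalized principle of linearized stability. Each state is compared with the equilibrium that has the same masses and the same centres. It is shown by compactness that one unit of time halves the squared distance between the two, up to a multiple of the dissipated energy. Stability, instability and exponential convergence are all derived from this inequality, under the original hypotheses. The models with and without phase transition are treated by one argument.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
In the Verigin problem two compressible fluids fill a porous medium and are separated by a free interface with surface tension. For incompressible fluids one obtains the Muskat problem instead. Pr\"uss and Simonett \cite{PrSi18} studied the Verigin problem with and without phase transition. Their main result, \cite[Theorem 5.1]{PrSi18}, says that apart from a borderline case an equilibrium is stable exactly when it is thermodynamically stable, and that solutions which remain near it converge exponentially.

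Their proof has two parts. The first is a spectral analysis of each of the two models: the eigenvalues are real, zero is semi-simple, and the unstable eigenvalues are counted by following a family of Neumann-to-Dirichlet operators along the positive axis. The second is the generalized principle of linearized stability \cite{PSZ09}, which has to be adapted to a nonlinear state manifold as in \cite{PSZ13} and \cite[Chapter 11]{PrSi16}. The same route is taken in \cite{PSW19} for flat interfaces, and a recent version of the principle can be found in \cite{MaWa26}. We know of no other proof. For related problems there are energy methods. These rest on higher order energy estimates for the Stefan problem \cite{Had12}, and on quantitative Alexandrov inequalities for the Mullins--Sekerka flow \cite{DeKu26,JMPS23}.

The purpose of this note is to replace both parts by the inequality
$$ d(z(1))^2\le \tfrac12\, d(z(0))^2+C\big(\sE(z(0))-\sE(z(1))\big).$$
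Here $\sE$ is the available energy, and $d(z)$ is the distance from the state $z$ to the equilibrium with the same masses and centres. The inequality holds near stable and unstable equilibria alike. The two are told apart by the sign of the excess energy, which we determine by convexity and the isoperimetric inequality.

Several ideas are borrowed. Bounding a solution by its dissipation through compactness and uniqueness is a standard device for damped waves \cite{RaTa74,Zua90}. Selecting a nearby equilibrium by conservation laws and orthogonality conditions is central to \cite{Had12}. The use of an indefinite Lyapunov function to prove instability goes back to Lyapunov and Chetaev, and the trapping argument in Section 5.3 is modelled on that of Simon \cite{Sim83}. The energy identity, the stability matrix and the computation in Section 5.1(a) are in essence those of \cite{PrSi18}; they are derived again here.

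Section 2 recalls the models, and Section 3 analyzes the energy. In Section 4 we construct solutions near an equilibrium for one unit of time. There we quote the solvability of the linear Stefan and Verigin problems on a bounded time interval from the monograph \cite{PrSi16}. This result, which is also used in \cite{PrSi18}, says nothing about stability. It is the only input beyond standard facts; in particular, no result of \cite{PrSi18} is assumed. The main theorem, Theorem \ref{thm:main}, is proved in Section 5, and Section 6 contains two by-products.

The notation follows \cite{PrSi18}. The container $\Omega\subset\R^n$, $n\ge2$, is a bounded $C^2$-domain. It is divided into the phases $\Omega_1,\Omega_2$ by the interface $\Gamma=\partial\Omega_1\subset\Omega$. We write $\nu_\Gamma$ for the normal pointing into $\Omega_2$, $V_\Gamma$ for the normal velocity, $H_\Gamma=-{\rm div}_\Gamma\nu_\Gamma$ for the curvature, and $\jump{v}=v_2-v_1$. All material functions depend on the phase. The density $\varrho=\varrho(\pi)$ is a $C^2$-function of the pressure with $\varrho,\varrho'>0$, and the free energy $\psi$ satisfies $\pi=\varrho^2\psi'(\varrho)$. The chemical potential $g=\psi+\varrho\psi'$, viewed as a function of $\pi$, has derivative $1/\varrho$. Hence $g$ and its inverse $P$ are of class $C^3$, and
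\begin{equation}\label{P}
\pi=P(g),\qquad P'(g)=\varrho,\qquad P''(g)=\varrho\varrho'>0,\qquad \varrho\psi=\varrho g-\pi .
\end{equation}
Throughout, $p>n+2$.

\section{The Models}

\head{2.1 The equations}
The velocity is $u=-k(\pi,|\nabla\pi|^2)\nabla\pi$, where $k\in C^2$, and $k(\pi,s)$ and $k(\pi,s)+2s\partial_sk(\pi,s)$ are positive. This includes the laws of Darcy and Forchheimer. With a constant $\sigma>0$, both models require
\begin{equation}\label{Ve}
\begin{aligned}
\partial_t\varrho+{\rm div}(\varrho u)&=0 &&\text{in }\ \Omega\setminus\Gamma(t),\\
\partial_\nu\pi&=0 &&\text{on }\ \partial\Omega,\\
\jump{\pi}&=\sigma H_\Gamma &&\text{on }\ \Gamma(t).
\end{aligned}
\end{equation}
They differ in two further conditions on $\Gamma(t)$:
\begin{equation}\label{Ve2}
\begin{aligned}
&\text{{\bf (i)} without phase transition:} &\quad \jump{u\cdot\nu_\Gamma}&=0, &\ V_\Gamma&=u\cdot\nu_\Gamma;\\
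&\text{{\bf (ii)} with phase transition:} & \jump{g}&=0, & \jump{\varrho}V_\Gamma&=\jump{\varrho u\cdot\nu_\Gamma}.
\end{aligned}
\end{equation}
In case {\bf (ii)} only states with $\jump{\varrho}\ne0$ are admitted.

To treat the cases together we speak of \emph{cells}. In case {\bf (i)} the cells are the components of $\Omega\setminus\Gamma$. In case {\bf (ii)} there is a single cell, all of $\Omega\setminus\Gamma$. Let $\chi_1,\dots,\chi_N$ be the characteristic functions of the cells. We identify $\lambda\in\R^N$ with the function $\sum_a\lambda_a\chi_a$.

\head{2.2 Equilibria and the stability matrix}
A \emph{non-degenerate equilibrium} is a stationary solution whose interface consists of finitely many disjoint spheres in $\Omega$ and whose pressure is locally constant off the interface. We fix one, $e_*=(\pi_*,\Sigma)$, with spheres $\Sigma_l$ of centre $x_l$ and radius $R_l$, $1\le l\le m$. The spheres may be nested. A star denotes evaluation at $e_*$. By \eqref{Ve2}, $\lambda_*:=g(\pi_*)$ is constant on each cell. We introduce the matrices
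$$ K={\rm diag}\Big(\int_\Omega\chi_a\varrho_*\varrho_*'\,dx\Big),\qquad
S={\rm diag}\Big(\frac{\sigma(n-1)}{R_l^2|\Sigma_l|}\Big),\qquad
B_{al}=\jump{\varrho_*\chi_a}\big|_{\Sigma_l},$$
and the symmetric $m\times m$ matrix
$$ Q=B^{\sf T}K^{-1}B-S.$$

In case {\bf (i)} the $(l,l')$-entry of $B^{\sf T}K^{-1}B$ is the sum of $\varrho_*/(\varrho_*'|D|)$ over all cells $D$ with $\Sigma_l\cup\Sigma_{l'}\subset\partial D$. Thus $Q$ is the matrix $C_*$ of \cite{PrSi18}.

In case {\bf (ii)} we have $\pi_*=P(\lambda_*)$ with a single number $\lambda_*$. So $\jump{\varrho_*}$ and the radius $R_l=R_*$ do not depend on $l$, and $S=sI$ with $s>0$. The matrix $Q$ equals $-sI$ on the orthogonal complement of $(1,\dots,1)$. Its remaining eigenvalue is $s(1/\zeta_*-1)$, where
$$\zeta_*=\frac{\sigma(n-1)}{\jump{\varrho_*}^2R_*^2|\Sigma|}\int_\Omega\varrho_*\varrho_*'\,dx .$$
Hence $Q$ is invertible if and only if $\zeta_*\ne1$, and positive definite if and only if $m=1$ and $\zeta_*<1$.

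In both cases, then, the hypothesis of \cite[Theorem 5.1]{PrSi18} reads $\det Q\ne0$. \emph{It is assumed from now on.}

\head{2.3 The state manifold near the equilibrium}
An interface near $\Sigma$ is a graph $\Gamma=\{x+h(x)\nu_\Sigma(x):x\in\Sigma\}$, with components $\Gamma_l$. We pull the pressure back to $\Omega\setminus\Sigma$, keeping its name, by the Hanzawa transform $\Xi_h={\rm id}+\theta_0\cdot(h\nu_\Sigma)\circ\Pi$. Here $\Pi$ is the nearest point projection onto $\Sigma$, and $\theta_0$ is a smooth cut-off function which is supported in a tubular neighbourhood of $\Sigma$ in $\Omega$ and equals $1$ near $\Sigma$. Let $|\cdot|$ be the norm of
$$X=\{v\in W^{2-2/p}_p(\Omega\setminus\Sigma):\partial_\nu v=0\text{ on }\partial\Omega\}\times W^{4-3/p}_p(\Sigma)\times W^{2-6/p}_p(\Sigma).$$
A \emph{state} is a point $z=(\pi,h,\dot h)\in X$ near $e_*=(\pi_*,0,0)$ which satisfies the three interface conditions with $V_\Gamma=\dot h\,\nu_\Sigma\cdot\nu_\Gamma$. The states form the part near $e_*$ of the state manifold $\cSM$ of \cite[Section 6.1]{PrSi18}. Indeed, $\dot h$ is determined by $(\pi,h)$, and its regularity is the requirement made there that the interfacial flux lie in the algebra $W^{2-6/p}_p$.

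\section{Thermodynamical Properties}

\head{3.1 Masses and available energy}
We set
$$\sM_a=\int_\Omega\chi_a\varrho\,dx,\qquad \sE=\int_\Omega\varrho\psi\,dx+\sigma|\Gamma| .$$
Along a solution, \eqref{P} gives $\partial_t(\varrho\psi)=g\,\partial_t\varrho=-g\,{\rm div}(\varrho u)$ and $\varrho\nabla g=\nabla\pi$. Moreover $\frac{d}{dt}\sigma|\Gamma|=-\int_\Gamma\jump{\pi}V_\Gamma$. With $j_\Gamma=\varrho(u\cdot\nu_\Gamma-V_\Gamma)$, the transport and divergence theorems therefore yield
$$\frac{d}{dt}\sM_a=\int_\Gamma\jump{\chi_aj_\Gamma}\,d\Gamma,\qquad
\frac{d}{dt}\sE=\int_\Omega u\cdot\nabla\pi\,dx+\int_\Gamma\jump{gj_\Gamma}\,d\Gamma .$$
In case {\bf (i)} we have $j_\Gamma=0$, and in case {\bf (ii)} none of $j_\Gamma,g,\chi_1$ jumps. Hence
\begin{equation}\label{diss}
\frac{d}{dt}\sM=0,\qquad \frac{d}{dt}\sE=-\int_\Omega k|\nabla\pi|^2\,dx .
\end{equation}
For the strong solutions of Section 4 these computations are valid after integration in time.

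\head{3.2 The reduced energy}
For small $y\in\R^m$ let $\Sigma(y)$ be obtained by moving each $\Sigma_l$ concentrically in the direction $\nu_\Sigma$ until it has swept out the signed volume $y_l$. For $\lambda\in\R^N$ near $\lambda_*$ put
$$\Phi(\lambda,y)=\sigma|\Sigma(y)|-\int_{\Omega\setminus\Sigma(y)}P(\lambda)\,dx .$$
Then $-\partial_\lambda\Phi$ is the mass vector of the configuration $(P(\lambda),\Sigma(y))$, and $\partial_{y_l}\Phi$ is the value of $\jump{P(\lambda)}-\sigma H$ on its $l$-th sphere. At $(\lambda_*,0)$ we find
$$\partial_\lambda\Phi=-M_*,\quad\partial_y\Phi=0,\quad \partial_\lambda^2\Phi=-K,\quad\partial_\lambda\partial_y\Phi=B,\quad\partial_y^2\Phi=-S,$$
where $M_*=\sM(e_*)$. By the implicit function theorem, $\partial_\lambda\Phi+M=0$ has a $C^2$-solution $\lambda=\Lambda(y,M)$ near $(0,M_*)$, and $\partial_y\Lambda(0,M_*)=K^{-1}B$. The \emph{reduced energy}
$$W(y,M)=\Phi(\Lambda,y)+\Lambda\cdot M$$
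thus satisfies
$$\partial_yW=(\partial_y\Phi)(\Lambda,y),\qquad \partial_y^2W(0,M_*)=Q .$$
Since $Q$ is invertible, $W(\cdot,M)$ has a critical point $\bar y(M)$ of class $C^1$ in $M$, with $\bar y(M_*)=0$. The configuration $(P(\Lambda(\bar y,M)),\Sigma(\bar y))$ is an equilibrium with masses $M$. It remains one if its spheres are translated slightly.

For $z\in X$ near $e_*$ let $b_l(z)$ be the barycentre of the region enclosed by $\Gamma_l$. Let $e(z)$ be the equilibrium just constructed with masses $M=\sM(z)$ and centres $b(z)$. The map $e$ is Lipschitz near $e_*$, and $e(e_*)=e_*$, $e\circ e=e$. We define the \emph{distance} and the \emph{excess energy} by
$$ d(z)=|z-e(z)|,\qquad F(z)=\sE(z)-W(\bar y(M),M).$$
By \eqref{diss}, $F-\sE$ is constant along solutions.

\head{3.3 The sign of the excess energy}
Given $z$, choose $y=y(z)$ so that $\Gamma_l$ and $\Sigma_l(y)$ enclose the same volume for each $l$. Corresponding components of $\Omega\setminus\Gamma$ and $\Omega\setminus\Sigma(y)$ then have equal volumes. With $M=\sM(z)$ and $\Lambda=\Lambda(y,M)$, we obtain from \eqref{P} the decomposition $F=I_1+I_2+I_3$, where
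\begin{align*}
I_1&=\int_{\Omega\setminus\Gamma}\big(P(\Lambda)-P(g)-P'(g)(\Lambda-g)\big)\,dx,\\
I_2&=\sigma\big(|\Gamma|-|\Sigma(y)|\big),\\
I_3&=W(y,M)-W(\bar y,M)=\tfrac12\big(Q+o(1)\big)(y-\bar y)\cdot(y-\bar y)\qquad(z\to e_*).
\end{align*}

\step{a} We have $I_1\ge0$ because $P$ is convex, and $I_2\ge0$ by the isoperimetric inequality for each $\Gamma_l$. So $F\ge0$ near $e_*$ if $Q$ is positive definite.

\step{b} The quantities $g-\Lambda\in L_\infty(\Omega\setminus\Sigma)$ and $y-\bar y$ are Lipschitz functions of $z$ which vanish at $e(z)$. Hence $I_1+|I_3|\le Cd^2$. The term $I_2$ is a smooth nonnegative function of $h\in C^1(\Sigma)$ which vanishes at $e(z)$. Its derivative vanishes there as well, so $I_2\le Cd^2$.

\step{c} Suppose that $Q\xi\cdot\xi<0$ for some $\xi$, and take the interface $\Sigma(s\xi)$ with $s>0$ small. The pressure $\pi^0_s=P(\Lambda(s\xi,M_*))$ produces the masses $M_*$, but it need not satisfy the interface conditions. We correct it in a thin layer.

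Choose $\pi^1_s=\pi_*+O(s)$ near the spheres, constant on either side of each, such that $\jump{\pi^1_s}=\sigma H_{\Sigma(s\xi)}$. In case {\bf (ii)} we also need $\jump{g(\pi_s^1)}=0$. There we take $\pi^1_s=P(\mu_l)$ near the $l$-th sphere, where $\mu_l=\lambda_*+O(s)$ solves $\jump{P(\mu_l)}=\sigma H$; this is possible since $\jump{P'(\lambda_*)}=\jump{\varrho_*}\ne0$. Let $0\le\theta\le1$ be smooth, equal to $1$ near $\Sigma$, and supported in a tubular neighbourhood of small volume $\eta$. On $\Omega\setminus\Sigma$ put
$$\pi_s=\pi^0_s+\theta(\pi^1_s-\pi^0_s).$$
As $\nabla\pi_s=0$ near $\Sigma\cup\partial\Omega$, this defines a state $z_s$ with $\dot h=0$. For fixed $\eta$ we have $z_s\to e_*$ as $s\to0$. With $C$ independent of $\eta$,
$$|\sM(z_s)-M_*|\le C\eta s,\quad\text{hence}\quad |\bar y|\le C\eta s,\quad |g-\Lambda|\le C(\theta+\eta)s .$$
Thus $I_1\le C\eta s^2$ and $I_2=0$, and
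$$\limsup_{s\to0}s^{-2}F(z_s)\le\tfrac12Q\xi\cdot\xi+C\eta .$$
This is negative for small $\eta$. We have proved the following.

\begin{prop}\label{prop:F}
Near $e_*$ one has $|F|\le Cd^2$. If $Q$ is positive definite, then $F\ge0$ near $e_*$. Otherwise there are states with $F<0$ arbitrarily close to $e_*$.
\end{prop}

\section{Local Well-Posedness near the Equilibrium}

\noindent
This section is routine. It is included so that the well-posedness theorem of \cite{PrSi18} need not be invoked.

\head{4.1 The linear problem}
Let $J=[0,1]$. The solution space $\EE$, with norm $\|\cdot\|$, consists of the pairs $w=(v,h)$ with
\begin{align*}
v&\in H^1_p(J;L_p(\Omega))\cap L_p(J;H^2_p(\Omega\setminus\Sigma)),\qquad\partial_\nu v=0\ \text{ on }\partial\Omega,\\
h&\in W^{3/2-1/2p}_p(J;L_p(\Sigma))\cap W^{1-1/2p}_p(J;H^2_p(\Sigma))\cap L_p(J;W^{4-1/p}_p(\Sigma)).
\end{align*}
We write $w(t)=(v(t),h(t),\partial_th(t))$. As in \cite{PrSi18}, solutions are understood to have this regularity locally in time. The data space is
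$$\FF=L_p(J\times\Omega)\times\FF_2\times\FF_s\times\FF_1,\qquad
\FF_s=W^{s/2-1/2p}_p(J;L_p(\Sigma))\cap L_p(J;W^{s-1/p}_p(\Sigma)),$$
where the third factor has $s=1$ in case {\bf (i)} and $s=2$ in case {\bf (ii)}. Put $\cA=-\Delta_\Sigma-(n-1)/R_l^2$ on $\Sigma_l$, so that $-\cA$ is the derivative of $h\mapsto H_\Gamma$ at $0$. The linearization $L:\EE\to\FF$ of \eqref{Ve}, \eqref{Ve2} at $e_*$ has the components
$$L_1w=\varrho_*'\partial_tv-\varrho_*k_*\Delta v,\qquad L_2w=\jump{v}+\sigma\cA h,$$
and
\begin{align*}
&\text{\bf (i)} & L_3w&=\jump{k_*\partial_\nu v}, & L_4w&=\partial_th+(k_*\partial_\nu v)_1;\\
&\text{\bf (ii)} & L_3w&=\jump{v/\varrho_*}, & L_4w&=\partial_th+\jump{\varrho_*k_*\partial_\nu v}/\jump{\varrho_*}.
\end{align*}
We use the following two facts, valid on every bounded time interval, from \cite[Sections 6.6 and 6.7]{PrSi16}; see also \cite{DPZ08}.
\begin{itemize}
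\item[{\bf (L1)}] $\EE\hookrightarrow C(J;X)$, and $w\mapsto w(0)$ maps $\EE$ onto $X$.
\item[{\bf (L2)}] If $f\in\FF$ and $f_2,f_3,f_4$ vanish at $t=0$, there is exactly one $w=:L^{-1}f\in\EE$ with $Lw=f$ and $w(0)=0$. Moreover $\|w\|\le C\|f\|_\FF$.
\end{itemize}
The operator $L$ differs from the standard linear Verigin and Stefan operators only by normalization.\footnote{The datum $f_3$ is removed by subtracting an extension. Divide $L_1$ by $\varrho_*$ in case {\bf (i)}, and use the unknowns $v/\varrho_*$ and $\jump{\varrho_*}h$ in case {\bf (ii)}. The bulk operator becomes $\kappa\partial_t-{\rm div}(A\nabla)$, with $\kappa>0$ constant in each phase, and the flux on $\Sigma$ becomes $\nu\cdot A\nabla v$. Stretching the normal coordinate near $\Sigma$ by the factor $\kappa$ on each side preserves this form and makes $\kappa=1$ on $\Sigma$. One may then divide by $\kappa$, at the cost of lower order terms. Such terms are harmless on a bounded time interval.}
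By {\bf (L1)} and the open mapping theorem, each $w_0\in X$ has an extension in $\EE$ of norm at most $C|w_0|$. Subtracting such an extension of $w(0)$ from $w$, we get from {\bf (L2)}
\begin{equation}\label{MR}
\|w\|\le C\big(\|Lw\|_\FF+|w(0)|\big),\qquad w\in\EE .
\end{equation}

\head{4.2 The nonlinear problem}
After the Hanzawa transform, the bulk equation and the three interface conditions read $G(z)=0$, where $z=(\pi,h)\in\EE$. We scale them so that the linearization at $e_*$ is $L$.

\step{a} \emph{The map $G:\EE\to\FF$ is of class $C^1$ near $e_*$.} By the standard trace and embedding theorems and $p>n+2$, the functions $\pi,\nabla\pi$ are bounded and
$$\pi|_\Sigma,\ h,\ \nabla_\Sigma h,\ \nabla^2_\Sigma h\in\FF_2,\qquad \nabla\pi|_\Sigma,\ \partial_th\in\FF_1,$$
with norms at most $C\|z\|$. Also $\nabla_\Sigma:\FF_2\to\FF_1$ is bounded, and $\FF_2\hookrightarrow\FF_1\hookrightarrow C(J\times\Sigma)$.

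The bulk component of $G$ is affine in $(\partial_t\pi,\nabla^2\pi)$. Its coefficients are $C^1$-functions of the bounded quantities $\pi,\nabla\pi,\partial_t\Xi_h,\nabla\Xi_h,\nabla^2\Xi_h$. So it is a $C^1$-map into $L_p$. Each interface component with values in $\FF_s$ has the form $\phi(f)$, where $\phi\in C^{s+1}$ and the entries of $f\in\FF_s$ are $x\in\Sigma$ and quantities from the list above. The Slobodetskii seminorms of order less than one are weighted $L_p$-norms of first differences, and for $\alpha,\beta\in J\times\Sigma$
$$\phi(f(\alpha))-\phi(f(\beta))=\int_0^1\phi'\big(\tau f(\alpha)+(1-\tau)f(\beta)\big)\,d\tau\ \big(f(\alpha)-f(\beta)\big).$$
For $\phi\in C^2$ the integral is a $C^1$-function of $f$ with values in $L_\infty$. This settles $s=1$, and the time regularity for $s=2$. For the space regularity, apply the case $s=1$ to $\nabla_\Sigma\phi(f)=\phi'(f)\nabla_\Sigma f$.

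\step{b} \emph{Existence.} Let $\BB\subset\EE$ be a closed ball about $e_*$ on which $G'-L$ is small. By \eqref{MR}, any two solutions in $\BB$ satisfy
\begin{equation}\label{Lip}
\|z-\tilde z\|\le C|z(0)-\tilde z(0)| .
\end{equation}
Let $z_0$ be a state. If $z(0)=z_0$, the interface components of $G(z)$ vanish at $t=0$. Hence $Tz=z-L^{-1}G(z)$ is defined on $\{z\in\BB:z(0)=z_0\}$, and it has Lipschitz constant at most $1/2$. For $z_0$ close to $e_*$ this set contains an extension $\bar z$ of $z_0$ with $\|\bar z-e_*\|+\|T\bar z-e_*\|\le C|z_0-e_*|$. So $T$ maps the set into itself. Its fixed point $z$ is a solution, and $z(t)$ is a state for each $t\in J$.

\step{c} \emph{Uniqueness.} Let $\tilde z$ be any solution starting at $z_0$, and let $\vartheta\in C_c^\infty(\R)$ equal $1$ on $[0,1]$. By Hardy's inequality, $\vartheta(t/\tau)(\tilde z-z)\to0$ in $\EE$ as $\tau\to0$. For small $\tau$ we may thus iterate $T$ starting from $z+\vartheta(t/\tau)(\tilde z-z)$. By {\bf (L2)} on $[0,\tau]$, all iterates equal $\tilde z$ on that interval, and so does their limit $z$. This gives local uniqueness from every state near $e_*$, and hence uniqueness.

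\medskip
The equilibria $e(z_0)$ depend continuously in $\EE$ on their masses and centres, so \eqref{Lip} applies with $\tilde z=e(z_0)$. We arrive at the following statement.

\begin{prop}\label{prop:local}
Every state $z_0$ close to $e_*$ is the initial value of a unique solution $z\in\EE$. It satisfies $\|z-e_*\|\le C|z_0-e_*|$ and $\|z-e(z_0)\|\le Cd(z_0)$.
\end{prop}

\section{Stability and Instability of Equilibria}

\head{5.1 A linear estimate}
Let $\ell$ be the derivative at $e_*$ of the map $z\mapsto(\sM(z),b(z))$. For $w=(v,h)\in\EE$ put
$$[w]=\|Lw\|_\FF+|\ell w(0)|+\|\nabla v\|_{L_2(J\times(\Omega\setminus\Sigma))}.$$

\step{a} \emph{This seminorm is a norm.} Let $[w]=0$. Then $\nabla v=0$, so $L_1w=0$ and $L_4w=0$ show that $w$ does not depend on $t$. Using $L_3w=0$ in case {\bf (ii)}, we have $v=\varrho_*\lambda$ for some $\lambda\in\R^N$. By $L_2w=0$, the function $\cA h$ is constant on each $\Sigma_l$. So $h$ is there the sum of a constant and a spherical harmonic of degree one. The latter vanishes, because the derivative of $b_l$ is a nonzero multiple of $\int_{\Sigma_l}(x-x_l)h$. With $y_l=\int_{\Sigma_l}h$, the conditions $L_2w=0$ and $\sM'(e_*)w(0)=0$ now read
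$$B^{\sf T}\lambda=Sy,\qquad K\lambda=By .$$
Hence $Qy=0$, and so $y=0$, $\lambda=0$ and $w=0$.

\step{b} \emph{If $\|w_j\|=1$ and $[w_j]\to0$, then $w_j(1)\to0$ in $X$.} The space $\EE$ is reflexive and $[\,\cdot\,]$ is a continuous norm on it, so $w_j\rightharpoonup0$. The maps
$$w\mapsto v\in L_p(J\times\Omega),\qquad w\mapsto h\in\FF_1,\qquad w\mapsto h(0)\in W^{2-6/p}_p(\Sigma)$$
are compact, since they factor through $H^1_p(J\times(\Omega\setminus\Sigma))$, $C^1(J\times\Sigma)$ and $W_p^{4-3/p}(\Sigma)$, respectively. Multiplying $w_j$ by $t$, we therefore get
$$L(tw_j)=tLw_j+(\varrho_*'v_j,0,0,h_j)\to0,\qquad (tw_j)(0)=(0,0,h_j(0))\to0 .$$
By \eqref{MR}, $tw_j\to0$ in $\EE$. The claim follows by evaluation at $t=1$.

\begin{prop}\label{prop:lin}
For each $\varepsilon>0$ there is $C_\varepsilon$ such that $|w(1)|\le\varepsilon\|w\|+C_\varepsilon[w]$ for all $w\in\EE$.
\end{prop}
\begin{proof}
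Otherwise there are $w_j$ with $\|w_j\|=1$ and $|w_j(1)|>\varepsilon+j[w_j]$. As $|w_j(1)|$ is bounded, $[w_j]\to0$. This contradicts {\bf (b)}.
\end{proof}

\head{5.2 One unit of time}
Let $z$ be the solution starting at a state $z_0$ near $e_*$, and put $w=(v,h)=z-e(z_0)$. The $C^1$-map $G$ vanishes at both $z$ and $e(z_0)$. The $C^1$-map $(\sM,b)$ takes the same value at $z_0$ and $e(z_0)$. By the mean value theorem and Proposition \ref{prop:local},
$$\|Lw\|_\FF+|\ell w(0)|\le o(1)\|w\|\le o(1)\,d(z_0)\qquad (z_0\to e_*).$$
Furthermore $\nabla v=\nabla\pi$, the permeability is bounded from below along $z$, and $\Xi_h$ is $C^1$-close to the identity. So \eqref{diss} gives
$$\|\nabla v\|_{L_2}^2\le C\big(F(z_0)-F(z(1))\big).$$
Since the map $e$ is Lipschitz and fixes $e(z_0)$, we have $d(z(1))\le C|w(1)|$. Proposition \ref{prop:lin} now yields
$$d(z(1))\le C\big(\varepsilon+C_\varepsilon\,o(1)\big)d(z_0)+CC_\varepsilon\big(F(z_0)-F(z(1))\big)^{1/2}.$$
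We choose first $\varepsilon$ and then a neighbourhood of $e_*$ so that the coefficient of $d(z_0)$ is at most $1/2$. Taking squares, we obtain the inequality announced in the introduction.

\begin{prop}\label{prop:key}
There are $r,C_1>0$ such that every solution starting at a point $z_0$ of $U=\{z\in\cSM:|z-e_*|<r\}$ exists on $[0,1]$ and satisfies
$$d(z(1))^2\le\tfrac12\,d(z_0)^2+C_1\big(F(z_0)-F(z(1))\big).$$
\end{prop}

\head{5.3 The stability theorem}
We take $r$ so small that Propositions \ref{prop:F} and \ref{prop:local} apply on $U$ as well. The next result is \cite[Theorem 5.1]{PrSi18}. In the terminology used there, part (1) is the normally stable case and part (2) the normally hyperbolic case.

\begin{thm}\label{thm:main}
Let $p>n+2$, and let $e_*$ be a non-degenerate equilibrium with $\det C_*\ne0$ in case {\bf (i)} and $\zeta_*\ne1$ in case {\bf (ii)}. There are $\delta,C>0$ and $q\in(0,1)$ with the following properties.
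\begin{enumerate}
\item Suppose that $C_*$ is positive definite, respectively that $\Sigma$ is connected and $\zeta_*<1$. Then $e_*$ is stable in $\cSM$. Every solution with $|z(0)-e_*|<\delta$ is global, and for some non-degenerate equilibrium $e_\infty$
\begin{equation}\label{conv}
|z(t)-e_*|\le C|z(0)-e_*|,\qquad |z(t)-e_\infty|\le Cq^t|z(0)-e_*|,\qquad t\ge0 .
\end{equation}
\item In all other cases $e_*$ is unstable: there are solutions which start arbitrarily close to $e_*$ and leave $U$. Every solution with $|z(0)-e_*|<\delta$ which does not leave $U$ is global and satisfies \eqref{conv} for some non-degenerate equilibrium $e_\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $Y=d^2+C_1F$. By Proposition \ref{prop:F}, $|Y|\le C_2d^2$ on $U$ for some $C_2\ge1$. Define $q\in(0,1)$ by $q^2=1-1/(2C_2)$. An index $j\in\mathbb N_0$ denotes the value at time $j$. Whenever $z_j\in U$, the solution extends to $[j,j+1]$, and Propositions \ref{prop:key} and \ref{prop:local} give
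\begin{equation}\label{rec}
Y_{j+1}\le Y_j-\tfrac12d_j^2\le q^2Y_j,\qquad\qquad |z(t)-z_j|\le Cd_j\quad(j\le t\le j+1).
\end{equation}

\step{a} Consider a solution with $|z_0-e_*|<\delta$ which has the property
\begin{equation}\label{pos}
F_j\ge0\quad\text{whenever}\quad z_0,\dots,z_j\in U .
\end{equation}
For such $j$ we have $d_j^2\le Y_j\le q^{2j}Y_0$, and thus $d_j\le Cq^j|z_0-e_*|$. Summing the second estimate in \eqref{rec}, we get $|z(t)-e_*|\le C_3|z_0-e_*|$ for $t\le j+1$, with $C_3\ge1$ independent of $j$. Fix $\delta<r/C_3$. Then $z_{j+1}\in U$, and by induction the solution is global and stays in $U$. The same summation shows that $z(t)$ has a limit $e_\infty$ and that \eqref{conv} holds. As $d(e_\infty)=0$, the limit $e_\infty=e(e_\infty)$ is a non-degenerate equilibrium.

\step{b} By Section 2.2, the hypothesis in (1) means that $Q$ is positive definite. Then $F\ge0$ on $U$, so every solution has property \eqref{pos}. This proves (1).

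\step{c} Suppose that a solution does not leave $U$ at any integer time. Then it is global, and $Y_j$ is bounded. By \eqref{rec}, $\sum_jd_j^2<\infty$, and so $F_j\to0$. Since $F_j$ is nonincreasing, $F_j\ge0$ for all $j$. Hence \eqref{pos} holds, and {\bf (a)} gives the convergence statement in (2). It also follows that every solution with $F(z_0)<0$ leaves $U$. If $Q$ is not positive definite, Proposition \ref{prop:F} provides such states $z_0$ arbitrarily close to $e_*$.
\end{proof}

\section{Asymptotic Behaviour}

\noindent
We close with two by-products of the argument.

\head{6.1 Convergence to a limit point}
In \cite[Theorem 6.2]{PrSi18} convergence of a solution without singularities is deduced when one of its limit points is stable, or when the solution eventually stays near one. Under the hypothesis $\det Q\ne0$ of the stability theorem, neither proviso is needed. The existence of limit points is a question about well-posedness far from equilibrium, which we do not revisit.

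\begin{cor}
Let $e_*$ be as in Theorem \ref{thm:main}, stable or not. If a global solution satisfies $z(t_i)\to e_*$ in $\cSM$ for some sequence $t_i\to\infty$, then $z(t)\to e_*$ at an exponential rate.
\end{cor}
\begin{proof}
By \eqref{diss}, $\sE(z(t))\ge\sE(e_*)=W(0,M_*)$ for all $t$. The vectors $\sM(z(t_i))$ agree up to a renumbering of the cells, so they equal $M_*$ for large $i$. The solution restarted at such a time $t_i$ has property \eqref{pos}. Step {\bf (a)} of the last proof applies, and the limit must be $e_*$.
\end{proof}

\head{6.2 Instability in a weak norm}
Let $|z|_0$ be the norm of $(\pi,h)$ in $L_2(\Omega)\times L_2(\Sigma)$. If $Lw=0$ and $|w(0)|_0=0$, then also $\partial_th(0)=0$, and so $w=0$. Hence Proposition \ref{prop:lin} holds, with the same proof, for the norm $\|Lw\|_\FF+|w(0)|_0$ in place of $[w]$. Applied to $w=z-e_*$ as in Section 5.2, it gives for small $r$
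$$|z(1)-e_*|\le\tfrac12|z_0-e_*|+C|z_0-e_*|_0,\qquad z_0\in U .$$
A solution which starts in $U$ and satisfies $|z(t)-e_*|_0\le r/(2C)$ therefore lies in $U$ at all integer times. This is all that step {\bf (c)} of the proof of Theorem \ref{thm:main} requires.

\begin{cor}
Part {\rm (2)} of Theorem \ref{thm:main} remains true if $U$ is replaced by a sufficiently small $|\cdot|_0$-neighbourhood of $e_*$.
\end{cor}

\end{document}
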